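# Sharp survival asymptotics for weighted random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a weighted sum of centred i.i.d. variables stays above a constant barrier, assuming only finite variance. For a class of weights containing all monotone sequences in the Lindeberg regime, we give a necessary and sufficient condition for this probability to be asymptotic to a constant divided by the standard deviation. Polynomial weights always satisfy the condition. When it fails, we find the asymptotics of the logarithm of the correction factor. This gives a phase transition at $\alpha=1/3$ for the weights $\exp(k^\alpha)$, and the second-order term of the AR(1) persistence exponent near the unit root.

## 1. Introduction and results

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with $E\xi=0$ and $E\xi^2=1$. For weights $a_k>0$ put
$$S_n=\sum_{k\le n}a_k\xi_k,\qquad B_n^2=\sum_{k\le n}a_k^2,\qquad \varepsilon_n=a_n/B_n .$$
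Fix $x\ge0$ and let
$$Z_n=x+S_n,\qquad \tau=\tau_x=\min\{n\ge1:Z_n\le0\},\qquad P_n=P(\tau>n).$$
Write $\xi^-=\max(-\xi,0)$ and $c_0=\sqrt{2/\pi}$.

### Previous results

Aurzada and Baumgarten [1] proved that the survival probability is $n^{-p-1/2+o(1)}$ when the weights increase, $a_k\asymp k^p$, and $\xi$ has an exponential moment.

The strongest results I know of are due to Denisov, Sakhanenko and Wachtel [2]; see also the recent notes [3]. Suppose that

**(A1)** $B_n\to\infty$ and $\varepsilon_n\to0$.

They proved that $P_n\sim c_0U_n/B_n$, where $U_n=E[Z_n;\tau>n]$ is a slowly varying function of $B_n$. They did not determine the growth of $U_n$, and their necessary and sufficient conditions for its boundedness do not match [2, §1.3]:

- For $a_k=k^p$ with $p>0$, they obtain boundedness if $E[(\xi^-)^2\log^{1+\gamma}(1+\xi^-)]<\infty$ for some $\gamma>0$.
- For $a_k=\exp(k^\alpha)$, they obtain it if $\alpha<1/3$ and $E(\xi^-)^r<\infty$ for some $r>2(1-\alpha)/(1-3\alpha)$. Their necessary condition is $E(\xi^-)^{2/(1-\alpha)}<\infty$. This leaves $\alpha\in[1/3,1)$ undecided, even for Gaussian $\xi$.

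### New results

We assume that the weights are locally almost increasing:

**(A2)** For every $R\ge2$ there is $A(R)\ge1$ such that $a_j\le A(R)a_k$ whenever $j\le k$ and $B_k\le RB_j$.

Every nondecreasing sequence satisfies (A2). Define
$$\Psi(s)=c_0\int_0^s(1-e^{-z^2/2})\,dz\asymp\min(s,s^3),\qquad \lambda(\varepsilon)=E\Psi(\varepsilon\xi^-),$$
$$\Lambda_n=\sum_{k\le n}\lambda(\varepsilon_k),\qquad \Gamma_n=\sum_{k\le n}\varepsilon_k^3 .$$
Let $W_n=\xi_1+\dots+\xi_n$, let $-H$ be the first nonpositive value of $(W_n)_{n\ge1}$, and put
$$\rho=\frac{EH^2}{2EH}.$$
This is the constant in Siegmund's corrected diffusion approximation [11]. For Gaussian $\xi$ it equals $|\zeta(1/2)|/\sqrt{2\pi}$.

**Theorem 1.** Assume (A1) and (A2).

**(a)** If $\Lambda_\infty<\infty$, then $B_nP_n\to c_0E[-S_\tau]\in(0,\infty)$.

**(b)** If $\Lambda_\infty=\infty$, then for some constant $C$ and all large $n$,
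$$(1-o(1))\Lambda_n\le\log(B_nP_n)\le C\Lambda_n .$$

**(c)** If $\Lambda_\infty=\infty$ and $E(\xi^-)^3=\infty$, then $\log(B_nP_n)\sim\Lambda_n$.

**(d)** If $\Lambda_\infty=\infty$, $E(\xi^-)^3<\infty$, and either $(a_k)$ is nondecreasing or $a_{k+1}/a_k\to1$, then
$$\log(B_nP_n)\sim\frac{\rho}{\sqrt{2\pi}}\,\Gamma_n .$$

All statements also hold with $\bar\tau=\min\{n\ge1:Z_n<0\}$ in place of $\tau$.

In particular, $P_n\asymp1/B_n$ **if and only if**
$$\sum_k E\min\{\varepsilon_k\xi^-,(\varepsilon_k\xi^-)^3\}<\infty .$$
The law of $\xi$ may be lattice. Nonincreasing weights are covered by Remark 7 below. Condition (A1) cannot be dropped: for $\xi=\pm1$, $a_k=2^k$ and $x=0$, we have $P_n=2^{-n}\asymp1/B_n$, although $\Lambda_\infty=\infty$.

**Corollary 2 (polynomial weights).** Let $a_k\asymp k^p\ell(k)$, with $p>-1/2$ and $\ell$ slowly varying. Then $B_nP_n$ has a finite positive limit. In particular, if $a_k\sim k^p$, then
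$$P_n\sim\sqrt{2(2p+1)/\pi}\;E[-S_\tau]\;n^{-p-1/2}.$$

Applied to $-\xi$ and $\bar\tau$, this turns the main theorem of [1] into an exact asymptotic, under finite variance alone.

**Corollary 3 (stretched exponential weights).** Let $a_k=\exp(k^\alpha)$ with $0<\alpha<1$. Then $B_nP_n$ has a finite limit if and only if $\alpha<1/3$ and $E(\xi^-)^{2/(1-\alpha)}<\infty$. If $E(\xi^-)^3<\infty$, then
$$\log(B_nP_n)\sim\begin{cases}\dfrac{2\rho}{3\sqrt{3\pi}}\,\log n,&\alpha=1/3,\\[3mm] \dfrac{4\rho\,\alpha^{3/2}}{(3\alpha-1)\sqrt\pi}\;n^{(3\alpha-1)/2},&\alpha>1/3.\end{cases}$$

For $a_k=e^{\beta k}$ and $x=0$, let $\theta(\beta)=-\lim n^{-1}\log P_n$. This is the persistence exponent of the AR(1) chain $X_j=e^{-\beta}X_{j-1}+\xi_j$.

**Corollary 4 (exponential weights).** As $\beta\downarrow0$,
$$\beta-\theta(\beta)\sim\begin{cases}2\rho\,\beta^{3/2}/\sqrt\pi,&E(\xi^-)^3<\infty,\\ \lambda(\sqrt{2\beta}),&E(\xi^-)^3=\infty.\end{cases}$$
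In particular, the decay rate $\lambda^{AB}_\beta$ of [1], for Brownian motion sampled at the times $e^{\beta n}$, satisfies
$$\lambda^{AB}_\beta=\frac\beta2-\frac{|\zeta(1/2)|}{2\pi}\beta^{3/2}+o(\beta^{3/2}),$$
and $\lambda^{AB}_\beta<\beta/2$ for every $\beta>0$.

Both the strict inequality and the relation $\lambda_\beta^{AB}\sim\beta/2$ were posed as questions in [1]. The latter is known from [5], as explained in [9], which treats stable innovations at first order. The Gaussian sampling correction was studied in the physics literature in [8].

**Method.** The increments of $U_n$ depend on the conditioned walk at distance of order $a_n$ from the barrier. We prove a local limit theorem at that scale. Obtaining local estimates by path splitting and time reversal is standard for i.i.d. increments [3, 7]. Here the reversed walk has almost decreasing weights, which lets us control it by rescaling one concave function. Lattice effects disappear because, in the divergent case, most relevant steps are preceded by a long stretch of much smaller ones.

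## 2. Results used

Condition (A1) implies the Lindeberg condition. The main theorems of [2] then give
$$P_n\sim c_0U_n/B_n,\qquad U_n\uparrow E[-S_\tau]\in(0,\infty],\tag{1}$$
$$\sup_{s\ge0}\big|P(Z_n\le sB_n\mid\tau>n)-(1-e^{-s^2/2})\big|\to0,\tag{2}$$
and the slow variation of $U_n$ in $B_n$. Hence $P_n\to0$, and
$$B_jP_j\sim B_kP_k\quad\text{if } j\to\infty,\ j\le k,\ B_k/B_j=O(1).\tag{3}$$

For $b_j>0$ put $D^2=\sum b_j^2$. The Marcinkiewicz–Zygmund and Jensen inequalities give the first bound below. The Kolmogorov–Rogozin inequality [10, Ch. III] gives the second, for $h\ge\max b_j$:
$$E\Big|\sum b_j\xi_j\Big|\ge cD,\qquad \sup_zP\Big(\sum b_j\xi_j\in[z,z+h]\Big)\le \frac{Ch}{D}.\tag{4}$$
The constants depend only on the law of $\xi$.

We also use Selberg's functions [12]. For any $L,\Omega>0$ there are real integrable functions $w^\pm$ with
$$w^-\le L^{-1}\mathbf 1_{[0,L]}\le w^+,\qquad \int w^\pm=1\pm\frac{2\pi}{L\Omega},\tag{5}$$
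whose Fourier transforms $\int e^{itz}w^\pm(z)\,dz$ vanish for $|t|>\Omega$.

## 3. Walks with almost decreasing weights

The first lemma adapts an idea of Denisov and Wachtel, who build superharmonic functions from integrated tails (cf. [3, 4]).

**Lemma 5.** For each $A\ge1$ there is a concave nondecreasing $v:[0,\infty)\to(0,\infty)$ with $v(u)=o(u)$ as $u\to\infty$, such that
$$E[v(u-s\xi);\,s\xi<u]+E(s\xi-u)^+\le v(u)\qquad(u>0,\ 1/A\le s\le1).$$

*Proof.* Put $X=s\xi$ and $g(u)=E(\xi-u)^+$. On $[0,\infty)$, the function $g$ is nonincreasing and integrable, and $E(X-u)^+\le g(u)$. Choose $d>0$ with $\gamma:=d^2P(\xi\ge Ad)/2>0$. Then choose $u_0\ge0$ with $\kappa:=\int_{u_0}^\infty g\le\gamma/2$.

Define $\chi$ on $\mathbb R$ by $\chi(0)=0$ and $\chi'(z)=\int_{\max(z,u_0)}^\infty g$. It is concave and nondecreasing, equals $\kappa z$ for $z\le u_0$, and is $o(z)$ at $+\infty$.

By concavity, $\chi(u)-\chi'(u)X-\chi(u-X)\ge0$. If $u\ge u_1:=u_0+d$ and $X\ge d$, this quantity is at least $d^2g(u)/2$. Hence
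$$E\chi(u-X)\le\chi(u)-\gamma g(u)\mathbf 1_{u\ge u_1}.$$
Set $v=M+2\chi/\gamma$ with $M>0$. The left side of the claimed inequality minus the right side equals
$$-MP(X\ge u)+\tfrac2\gamma\big(E\chi(u-X)-\chi(u)\big)+\big(1+\tfrac{2\kappa}\gamma\big)E(X-u)^+ .$$
For $u\ge u_1$ this is nonpositive. For $u<u_1$ it suffices to have $2E(X-u)^+\le MP(X\ge u)$. If $\xi$ is bounded above, take $M=2\operatorname{ess\,sup}\xi$. Otherwise take $M=2/P(\xi\ge Au_1)$. ∎

**Lemma 6.** Let $b,b_1,\dots,b_N>0$ satisfy $b_i\le Ab$ for all $i$, and $b_j\le Ab_i$ for $i\le j$. For $y>0$ put
$$Y_i=y-\sum_{j\le i}b_j\xi_j,\qquad D_i^2=\sum_{j\le i}b_j^2,\qquad \sigma=\inf\{i:Y_i\le0\}.$$
Then for $0\le J\le N$, with $C$ depending only on $A$ and the law of $\xi$,
$$E[-Y_\sigma;\,J<\sigma\le N]\le Ab\,E[v(Y_J/b);\,\sigma>J],\tag{6}$$
$$E[Y_J;\sigma>J]+D_JP(\sigma>J)\le C(y+b),\tag{7}$$
$$\sum_{i\le N}b_i^2P(\sigma\ge i)\le C(y+b)D_N.\tag{8}$$

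*Proof.* Let $\bar b_i=\max_{j>i}b_j$ for $0\le i<N$, and $\bar b_N=\bar b_{N-1}$. This sequence is nonincreasing, and $b_{i+1}/\bar b_i\in[1/A,1]$. Since $v$ is concave and positive, $t\mapsto tv(z/t)$ is nondecreasing. Lemma 5 therefore shows that
$$\bar b_i\,v(Y_i/\bar b_i)\mathbf 1_{\sigma>i}-Y_\sigma\mathbf 1_{\sigma\le i}$$
is a supermartingale. As $\bar b_Jv(z/\bar b_J)\le Ab\,v(z/b)$, this proves (6).

Optional stopping and (6) give
$$E[Y_J;\sigma>J]=y+E[-Y_\sigma;\sigma\le J]\le y+Ab\,v(y/b)\le C(y+b).$$
Both $Y_J^+$ and $\mathbf 1_{\sigma>J}$ are nonincreasing in each $\xi_j$. By Harris's inequality and (4),
$$E[Y_J;\sigma>J]\ge E[Y_J^+]\,P(\sigma>J)\ge cD_JP(\sigma>J).$$
This proves (7).

Finally, $D_i\le D_{i-1}+Ab$, so $D_iP(\sigma\ge i)\le C(y+b)$. Together with $\sum_i b_i^2/D_i\le2D_N$, this gives (8). ∎

**Remark 7.** Suppose that $(a_k)$ is nonincreasing and satisfies (A1). Then (7), applied to $-\xi$ with $y=x+1$, shows that $U_n$ is bounded. Also $\varepsilon_k\le k^{-1/2}$, so $\Lambda_\infty<\infty$ by (16) below. Thus Theorem 1 holds for every monotone sequence satisfying (A1).

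## 4. The conditioned walk near the barrier

Assume (A1) and (A2). We estimate
$$G_k(u)=P(Z_{k-1}\le a_ku\mid\tau>k-1).$$
Fix $R\ge2$ and let $m=m(k)=\min\{j:B_j\ge B_k/R\}$. By (A1), $B_m\sim B_k/R$, and so $P_m/P_{k-1}\to R$ by (3). In this section $k$ is large, and constants and $o(\cdot)$ terms may depend on $R$.

Define
$$K(z,y)=P\big(z+S_j-S_m>0\text{ for }m\le j\le k-1,\ \ z+S_{k-1}-S_m\le y\big).$$
This vanishes if $z\le0$ or $y\le0$. Let $\mu_m$ be the law of $Z_m$ given $\tau>m$. Then
$$G_k(u)=\frac{P_m}{P_{k-1}}\int K(z,a_ku)\,\mu_m(dz).\tag{9}$$
The *reversed walk* from $y>0$ is
$$Y_i=y-(S_{k-1}-S_{k-1-i}),\qquad 0\le i\le N:=k-1-m.$$
By (A2), Lemma 6 applies to it with $b_i=a_{k-i}$, $b=a_k$ and $A=A(R)$.

**Lemma 8.** For all $y,u\ge0$,
$$\sup_zK(z,y)\le C(y+a_k)^2/B_k^2,\qquad G_k(u)\le C\varepsilon_k^2(1+u)^2.\tag{10}$$

*Proof.* Choose $l$ such that $B_l^2-B_m^2$ and $B_{k-1}^2-B_l^2$ are both at least $B_k^2/4$. On the event defining $K(z,y)$, the reversed walk from $y$ survives $k-1-l$ steps. By (7), this has probability at most $C(y+a_k)/B_k$.

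Given $\xi_{l+1},\dots,\xi_{k-1}$, the variable $S_l-S_m$ must lie in a prescribed interval of length $y$. By (4), this also has probability at most $C(y+a_k)/B_k$. The first bound follows. The second follows from (9) with $R=2$. ∎

Let $\varphi$ be the characteristic function of $\xi$. Choose $t_0>0$ such that $|\varphi(t)|\le e^{-t^2/4}$ for $|t|\le t_0$. Put
$$\Omega=t_0/A(2),\qquad q(t,z)=z\,t^{-3/2}e^{-z^2/(2t)}.$$

**Lemma 9.** Let $w$ be integrable, with Fourier transform vanishing outside $[-\Omega,\Omega]$. Put $w_m(z)=a_m^{-1}w(z/a_m)$. Then, as $m\to\infty$,
$$\Big\|\mu_m*w_m-\Big(\int w\Big)B_m\,q(B_m^2,\cdot)\mathbf 1_{(0,\infty)}\Big\|_{L^1}\to0 .$$

*Proof.* Fix $s\in(0,1/2)$ and choose $l=l(m)$ with $B_l^2/B_m^2\to1-s$. Let $\nu$ be the law of $S_m-S_l$. We have $P_m\mu_m\le P_l\,\mu_l*\nu$. Hence, by (3), the total variation norm satisfies
$$\|\mu_m-\mu_l*\nu\|\le2(1-P_m/P_l)\le2s+o(1).$$

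Rescale space by $B_m$. The Fourier transform of $\nu*w_m$ becomes
$$\hat w(\varepsilon_mt)\prod_{l<j\le m}\varphi(a_jt/B_m).$$
By the central limit theorem it tends to $\hat w(0)e^{-st^2/2}$. Where it is nonzero, (A2) gives $|a_jt/B_m|\le t_0$, so it is dominated by $\|w\|_1e^{-st^2/8}$. Fourier inversion shows that the rescaled $\nu*w_m$ converges uniformly to $(\int w)\,n_s$, where $n_s$ is the $N(0,s)$ density. The rescaled measures $\nu*|w_m|$ are tight, so the convergence also holds in $L^1$.

Let $\mathcal R$ have density $ze^{-z^2/2}$ on $(0,\infty)$. By (2), the rescaled $\mu_l$ converges weakly to the law of $\sqrt{1-s}\,\mathcal R$. By Scheffé's lemma, its convolution with $n_s$ converges in $L^1$ to the density of the independent sum $\sqrt{1-s}\,\mathcal R+N(0,s)$. As $s\downarrow0$, that density tends in $L^1$ to the density of $\mathcal R$. Let $m\to\infty$ and then $s\downarrow0$. ∎

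For $u>0$, let $V(u)$ be the expected value of $W$ at its first entrance into $[u,\infty)$. By (6) with constant weights, $u\le V(u)\le C(1+u)$.

**Proposition 10.** Fix $\delta\in(0,1)$. Let $L=2\pi/(\Omega\delta)$, which does not depend on $R$, and put $\eta_k=La_m/a_k$. There are functions $f_k\ge0$ and $r_k$ such that, uniformly in $u>0$ as $k\to\infty$,
$$(1-\delta)\int_0^{(u-\eta_k)^+}\!\!f_k-o\big((1+u)^2\big)\le\frac{G_k(u)}{\varepsilon_k^2}\le(1+\delta)\int_0^{u+\eta_k}\!\!f_k+o\big((1+u)^2\big),\tag{11}$$
$$f_k(u)=ue^{-\varepsilon_k^2u^2/2}+r_k(u)+o(1+u),\qquad0\le r_k(u)\le Cv(u).\tag{12}$$
Moreover, $f_k(u)\to V(u)$ for all but countably many $u$, along any sequence of indices $k\to\infty$ on which
$$a_{k-i}/a_k\to1\quad\text{for each fixed }i.\tag{13}$$

*Proof.* Start the reversed walk at $y=a_ku$ and put $t_i=B_{k-1-i}^2$. Define
$$f_k(u)=\frac{B_k^3}{a_k}E[q(t_N,Y_N);\sigma>N],\qquad r_k(u)=\frac{B_k^3}{a_k}E[-q(t_\sigma,Y_\sigma);\sigma\le N].$$

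*Proof of (12).* For $z\le0$ we have $0\le-q(t_i,z)\le R^3|z|/B_k^3$. So (6) gives the bounds on $r_k$.

The function $q$ satisfies $\partial_tq=\frac12\partial_z^2q$ for all real $z$. Also $|\partial_z^jq|\le CB_k^{-2-j}$ for $j\le4$ and $t\in[B_k^2/R^2,B_k^2]$. Since $t_{i-1}=t_i+b_i^2$, Taylor's formula gives
$$|Eq(t_i,z-b_i\xi)-q(t_{i-1},z)|\le\frac{Cb_i^2}{B_k^4}\Big(\frac{b_i^2}{B_k^2}+E\big[\xi^2\min(1,b_i|\xi|/B_k)\big]\Big).$$
As $b_i/B_k\le A(R)\varepsilon_k$, this is $o(b_i^2/B_k^4)$ uniformly in $i$ and $z$. Summing up to time $\sigma\wedge N$ and using (8), we obtain
$$Eq(t_{\sigma\wedge N},Y_{\sigma\wedge N})=q(B_{k-1}^2,y)+o\big((y+a_k)/B_k^3\big).$$
Multiply by $B_k^3/a_k$ and use $B_{k-1}\sim B_k$ to get (12). In particular, $f_k(u)\le C(1+u)$.

*Proof of (11).* The substitution $y'=z+S_{k-1}-S_m$ and Fubini's theorem give
$$B_k\int_0^\infty q(B_m^2,z)K(z,a_ku)\,dz=\varepsilon_k^2\int_0^uf_k.\tag{14}$$
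Put $h=La_m=\eta_ka_k\le LA(R)a_k$. For $0\le s\le h$, inclusion of events gives
$$K(z-s,y-h)\le K(z,y)\le K(z+s,y+h).$$
Average over $s\in[0,h]$, integrate against $\mu_m$, and apply (5). With $\check w(z)=w^-(-z)$, this yields
$$\int(\mu_m*\check w_m)(z)K(z,y-h)\,dz\le\int K(z,y)\,\mu_m(dz)\le\int(\mu_m*w_m^+)(z)K(z,y+h)\,dz .$$
By Lemma 9 and (10), we may replace the two convolutions by $(1\mp\delta)B_mq(B_m^2,z)$, at a cost of $o((y+a_k)^2/B_k^2)$. Now (11) follows from (9), (14) and $P_mB_m\sim P_{k-1}B_k$.

*Convergence under (13).* Fix $u>0$ that is not an atom of any $W_i$, and let $\sigma_u=\min\{i:W_i\ge u\}$. Realise all the reversed walks with one i.i.d. sequence, so that $Y_i/a_k\to u-W_i$ for each $i$. For fixed $J$, dominated convergence shows that the contribution of $\{\sigma\le J\}$ to $r_k(u)$ tends to $E[W_{\sigma_u}-u;\sigma_u\le J]$.

For every $\gamma>0$ we have $v(s)\le\gamma s+C_\gamma$. By (6) and (7), the remaining contribution is at most
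$$C(1+u)\big(\gamma+C_\gamma a_k/D_J\big),$$
and $D_J/a_k\to\sqrt J$. Let $k\to\infty$, then $J\to\infty$, then $\gamma\downarrow0$. We get $r_k(u)\to V(u)-u$, and (12) completes the proof. ∎

## 5. Proof of Theorem 1

Put
$$T(u)=P(\xi<-u),\qquad\Phi_k(u)=1-e^{-\varepsilon_k^2u^2/2},\qquad\Delta_k=U_k/U_{k-1}-1\quad(k\ge2).$$
Since $E\xi=0$,
$$U_k-U_{k-1}=E[(Z_{k-1}+a_k\xi_k)^-;\tau>k-1]=P_{k-1}a_k\int_0^\infty G_kT .$$
By (1) and the definition of $\lambda$,
$$\Delta_k=(c_0+o(1))\,\varepsilon_k\int_0^\infty G_kT,\qquad\lambda(\varepsilon_k)=c_0\,\varepsilon_k\int_0^\infty\Phi_kT.\tag{15}$$
The function $\Psi(s)/s^3$ is nonincreasing. Therefore $\varepsilon_k^3\le\lambda(\varepsilon_k)/\lambda(1)$, and
$$\lambda(\varepsilon)/\varepsilon^3\uparrow c_0E(\xi^-)^3/6\in(0,\infty]\qquad(\varepsilon\downarrow0).$$

### Step 1. Part (a) and the upper bound in (b)

By (10) and $G_k\le1$, we have $G_k\le C(\varepsilon_k^2+\Phi_k)$. So (15) gives
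$$0\le\Delta_k\le C\lambda(\varepsilon_k)\to0 .$$
Since $\log U_n=\log U_1+\sum_{k=2}^n\log(1+\Delta_k)$, both assertions follow from (1).

It also follows that $\log(B_nP_n)\sim\sum_{k\le n}\Delta_k$ whenever this sum diverges. From now on assume $\Lambda_\infty=\infty$.

### Step 2. Part (c)

Fix $\delta$ and take $R=2$. The sequence $\eta_k$ is bounded, so (11) and (12) give
$$|G_k(u)-\Phi_k(u)|\le\delta\Phi_k(u)+\varepsilon_k^2\Big(C_\delta(1+u)+C\int_0^uv+o\big((1+u)^2\big)\Big).$$
We have $\int_0^uv=o(u^2)$ as $u\to\infty$, and $\Phi_k(u)\ge\varepsilon_k^2u^2/4$ for $u\le1/\varepsilon_k$. Hence there is $M$ such that, for all large $k$,
$$|G_k(u)-\Phi_k(u)|\le2\delta\,\Phi_k(u)\qquad(M\le u\le1/\varepsilon_k).$$
By (2), the same bound holds for $u\ge1/\varepsilon_k$.

The range $u\le M$ contributes $O(\varepsilon_k^3)$ to both expressions in (15). If $E(\xi^-)^3=\infty$, this is $o(\lambda(\varepsilon_k))$. Since $\delta$ is arbitrary, $\Delta_k\sim\lambda(\varepsilon_k)$. This proves (c), and also (b) in this case.

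### Step 3. The lower bound in (b) when $E(\xi^-)^3<\infty$

Now $\Gamma_n\to\infty$ and $\Lambda_n\sim\frac{c_0}6E(\xi^-)^3\,\Gamma_n$. Put $I_k=\varepsilon_k^{-2}\int G_kT$, so that $\Delta_k=(c_0+o(1))\varepsilon_k^3I_k$. The function $(1+u)^2T(u)$ is integrable, so $I_k$ is bounded by (10).

Define the *upper density* of a set $F$ of indices as
$$\limsup_n\ \Gamma_n^{-1}\sum_{k\le n,\,k\in F}\varepsilon_k^3 .$$
Fix $\delta\in(0,1)$, put $\eta=\delta/L$, and choose $R=\max(2,3/(\eta\delta))$. Call $k$ *good* if $\eta_k\le\delta$, that is, if $a_{m(k)}\le\eta a_k$. Otherwise call it *bad*.

We claim that the bad indices have upper density at most $\delta$. Consider the bad $k$ with $m(k)=j$. They satisfy $a_k<a_j/\eta$ and $RB_{j-1}<B_k\le RB_j$. Treating the smallest of them separately, we see that their squared weights sum to at most
$$a_j^2/\eta^2+R^2a_j^2\le2R^2a_j^2 .$$
For large $j$, it follows that
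$$\sum_{k\text{ bad},\ m(k)=j}\varepsilon_k^3\le\frac{a_j}\eta\cdot\frac{2R^2a_j^2}{R^3B_{j-1}^3}\le\frac{3\varepsilon_j^3}{\eta R}\le\delta\varepsilon_j^3 .$$
Since $m(k)\le k$, summing over $j\le n$ proves the claim.

Along the good indices, (11), (12) and Fatou's lemma give
$$\liminf I_k\ge\frac{1-\delta}2\int_\delta^\infty(u-\delta)^2T(u)\,du .$$
The right side tends to $E(\xi^-)^3/6$ as $\delta\downarrow0$. Hence $\sum_{k\le n}\Delta_k\ge(1-o(1))\Lambda_n$, which completes (b).

### Step 4. Part (d)

We first show that (13) holds outside a set of density zero. This is clear if $a_{k+1}/a_k\to1$. If $(a_k)$ is nondecreasing, then for each fixed $i$,
$$\sum_{i<k\le n}\varepsilon_k^3\Big(1-\frac{a_{k-i}^3}{a_k^3}\Big)=\sum_{i<k\le n}\Big(\varepsilon_k^3-\varepsilon_{k-i}^3\frac{B_{k-i}^3}{B_k^3}\Big)=o(\Gamma_n),$$
because $B_{k-i}\sim B_k$. The terms on the left are nonnegative. So each of the increasing sets $F_i=\{k:k\le i\text{ or }a_{k-i}/a_k<1-1/i\}$ has density zero. If $n_i$ increases fast enough, then $\bigcup_i\big(F_i\cap[n_i,n_{i+1})\big)$ also has density zero, and (13) holds on its complement.

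Along the good indices satisfying (13), Proposition 10 and dominated convergence show that all limit points of $I_k$ lie between the two numbers
$$(1\pm\delta)\int_0^\infty T(u)\int_0^{(u\pm\delta)^+}V(s)\,ds\,du .$$
The other indices have upper density at most $\delta$, and the bound on $I_k$ does not depend on $\delta$. Letting $\delta\downarrow0$ gives
$$\sum_{k\le n}\Delta_k\sim c_0I\,\Gamma_n,\qquad I=\int_0^\infty T(u)\int_0^uV(s)\,ds\,du\in(0,\infty).$$

It remains to compute $I$. Let $H_+$ be the strict ascending ladder height of $W$, and let $\mathcal U$ be its renewal measure, including the atom at $0$. Wald's identity, the duality lemma and the Wiener–Hopf factorisation [6, Chs. XII and XVIII] give, respectively,
$$V(s)=EH_+\cdot\mathcal U[0,s),\qquad EH^2=\int E\big[((\xi^--z)^+)^2\big]\,\mathcal U(dz),\qquad EH_+\cdot EH=\tfrac12 .$$
By Fubini's theorem, $I=\frac12EH_+\cdot EH^2=\rho/2$. Since $c_0/2=1/\sqrt{2\pi}$, this proves (d).

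### Step 5. The exit time $\bar\tau$

We have $\tau_x\le\bar\tau\le\tau_{x+\gamma}$ for every $\gamma>0$. This transfers (b), (c) and (d).

For (a), note that almost surely $\tau_{x+\gamma}=\bar\tau$ for all small $\gamma$. Also $0\le-S_{\tau_{x+\gamma}}\le-S_{\tau_{x+1}}$ for $\gamma\le1$. Dominated convergence gives
$$\limsup B_nP(\bar\tau>n)\le c_0E[-S_{\bar\tau}]<\infty .$$
Conversely, fix $j$ and apply (1) to the weights $(a_{j+i})_{i\ge1}$. A walk at $z>0$ at time $j$ survives until time $n$ with probability at least $(c_0z-o(1))/B_n$. By Fatou's lemma and optional stopping,
$$\liminf B_nP(\bar\tau>n)\ge c_0E[Z_j;\bar\tau>j]=c_0\big(x-E[Z_{\bar\tau};\bar\tau\le j]\big).$$
The right side tends to $c_0E[-S_{\bar\tau}]$ as $j\to\infty$. ∎

## 6. Proofs of the corollaries

### Corollaries 2 and 3

For $1/3<\gamma<1$, splitting the sum at $k=s^{1/\gamma}$ gives
$$\sum_k\Psi(sk^{-\gamma})\asymp s^{1/\gamma}\qquad(s\ge1).\tag{16}$$
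For $\gamma\le1/3$, the series diverges for every $s>0$.

In Corollary 2, $B_k\asymp k^{p+1/2}\ell(k)$ and $\varepsilon_k\asymp k^{-1/2}$. If $j\le k$ and $B_k\le RB_j$, then $k/j$ is bounded, so (A2) holds. By (16), $\Lambda_\infty\le C(1+E\xi^2)$, and Theorem 1(a) applies.

In Corollary 3, $\varepsilon_k^2\sim2\alpha k^{\alpha-1}$. The criterion follows from (16) with $\gamma=(1-\alpha)/2$. The asymptotics follow from Theorem 1(d), since $\Gamma_n\sim(2\alpha)^{3/2}\sum_{k\le n}k^{-3(1-\alpha)/2}$ for $\alpha\ge1/3$. ∎

### Corollary 4

Let $p_n$ be the probability that the AR(1) chain started at $0$ stays positive for $n$ steps. Monotonicity in the starting point gives $p_{n+j}\ge p_np_j$. By Fekete's lemma, $\theta=\theta(\beta)$ exists, is finite, and satisfies $p_n\le e^{-\theta n}$. Put $\theta'=\min(\theta,3\beta/2)$.

*Step 1: other starting points.* We claim that for all small $\beta$, and every square-integrable $X_0\ge0$ independent of the innovations,
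$$p_n\le P(X_1>0,\dots,X_n>0)\le C(n+1)e^{-\theta'n}.\tag{17}$$
Here $C$ may depend on $\beta$ and $X_0$. The lower bound follows from monotonicity.

Let $M=2/\sqrt\beta$. For small $\beta$ and $z>M$,
$$E(e^{-\beta}z+\xi)^2=e^{-2\beta}z^2+1\le e^{-3\beta/2}z^2 .$$
Hence $\nu=\min\{j\ge0:X_j\le M\}$ satisfies $P(\nu\ge j)\le Ce^{-3\beta j/2}$.

Fix $d>0$ with $P(\xi\ge d)>0$. For small $\beta$ we have $d/(1-e^{-\beta})>M$. So with positive probability the chain started at $0$ stays positive and exceeds $M$ at some fixed time $j_0$. The probability of surviving $n$ steps from any point of $[0,M]$ is therefore at most $Cp_{n+j_0}\le Ce^{-\theta n}$. Decomposing according to the value of $\nu$ proves (17).

*Step 2: concatenation.* Put $\lambda_*(\varepsilon)=\rho\varepsilon^3/\sqrt{2\pi}$ if $E(\xi^-)^3<\infty$, and $\lambda_*=\lambda$ otherwise. The function $\lambda_*$ is continuous and increasing, and $\lambda_*(\varepsilon)/\varepsilon^3$ is nonincreasing.

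Take any sequence of small $\beta_i\to0$, and let $e_i=(1-e^{-2\beta_i})^{1/2}$. The properties just listed give $\lambda_*(e_i)\sim\lambda_*(\sqrt{2\beta_i})$ and $\beta_i^2=o(\lambda_*(e_i))$.

Let $x=0$, $a_1=1$ and $n_0=1$. Define $a_k=e^{\beta_i}a_{k-1}$ for $n_{i-1}<k\le n_i$. On this block, $Z_k/a_k$ is the AR(1) chain with parameter $\beta_i$. If the block were continued indefinitely, then $\varepsilon_k$ would tend to $e_i$. By (17), we can therefore choose each $n_i$ in turn so large that $\sum_{k\le n_i}\lambda_*(\varepsilon_k)\ge i$ and
$$\Big|\frac{\log B_{n_i}}{n_i}-\beta_i\Big|\le\beta_i^2,\qquad\Big|\frac1{n_i}\sum_{k\le n_i}\lambda_*(\varepsilon_k)-\lambda_*(e_i)\Big|\le\beta_i^2,$$
$$\theta'(\beta_i)-\beta_i^2\le-\frac{\log P_{n_i}}{n_i}\le\theta(\beta_i)+\beta_i^2 .$$
These weights increase and $a_{k+1}/a_k\to1$, so (A1) and (A2) hold. Theorem 1(c) or (d) gives
$$-\frac{\log P_{n_i}}{n_i}=\beta_i-(1+o(1))\lambda_*(\sqrt{2\beta_i}).$$
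For large $i$ this forces $\theta'(\beta_i)<3\beta_i/2$, and so $\theta'(\beta_i)=\theta(\beta_i)$. Hence $\beta_i-\theta(\beta_i)\sim\lambda_*(\sqrt{2\beta_i})$. The sequence $(\beta_i)$ was arbitrary, so the first assertion follows.

For Gaussian $\xi$, (17) now shows that $\lambda_\beta^{AB}=\theta(\beta/2)$ for small $\beta$. This gives the stated expansion, and $\lambda_\beta^{AB}<\beta/2$ for small $\beta$. Keeping only every $j$-th sampling time gives $\lambda^{AB}_{j\beta}\le j\lambda_\beta^{AB}$, which extends the strict inequality to all $\beta>0$. ∎
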